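# Dense pairs beyond d-minimal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero proved that dense tuples of d-minimal ordered fields have a complete theory, define no new open sets, and are definably complete. We extend this to a strictly larger class of fields and show that, among theories with additive dimension, no larger class is possible. We then remove the field assumption. For d-minimal ordered groups the last two conclusions always hold, but completeness can fail. We determine exactly when it fails and classify the completions.

## 1. Introduction

Throughout, $T$ is a complete $L$-theory of definably complete expansions of nontrivial densely ordered abelian groups. "Definable" allows parameters.

A definable subset of the line is **thin** if it has empty interior. The theory $T$ is **noiseless** (or i-minimal) if thin sets are nowhere dense. It is **d-minimal** if, in every model, thin sets are finite unions of discrete sets.

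Fix $n\ge1$. A **dense tuple** is a chain $A_0\prec\dots\prec A_n$ of distinct models of $T$ with $A_0$ dense in $A_n$. We regard it as an expansion of $A_n$ by predicates, and write $T^{nd}$ for the theory of dense tuples. The tuple is **closed** if, for each $i$, every thin subset of $A_n$ that is $L$-definable over $A_i$ is contained in $A_i$. Closedness is expressed by a set of sentences.

The tuple **preserves the open core** if every open subset of $A_n^m$ that it defines, for any $m$, is already $L$-definable. If $A_n$ is generated by its open definable sets, as d-minimal fields are, this says that $A_n$ is the open core of the tuple.

### Previous results

- Van den Dries [vdD] proved that $T^{1d}$ is complete when $T$ is o-minimal. No field is needed. For the open core see [DMS, BH].
- Fornasiero [F1, Theorem 1.2] proved the theorem we improve: *if $T$ is d-minimal and expands a field, then $T^{nd}$ is consistent and complete, and its models preserve the open core and are definably complete.*
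- For fields with an existential matroid, Fornasiero proved analogous results after adding closedness as an axiom; see [F2] and [F3, Theorem 11.37]. He notes in [F3, §2] that the field is used in an essential way.

### New results

Call $T$ **additive** if $\bigcup_{x\in X}Y_x$ is thin whenever $X$ is thin and $(Y_x)$ is a definable family of thin sets. Additive theories are noiseless, since $\overline X\setminus X$ is always thin. Noiseless fields with definable Skolem functions are additive [F1, §4].

Work in a monster model $\mathbb M$. A definable $X\subseteq\mathbb M$ has **level $\le0$** if $|X|\le1$. It has **level $\le k+1$** if $X\subseteq\bigcup_{d\in D}X_d$ for a definable discrete $D\subseteq\mathbb M$ and a definable family of sets $X_d$ of level $\le k$. Call $X$ **analysable** if it has finite level. This adapts co-analysability from [HHM].

Call $T$ **d\*-minimal** if it is noiseless and every thin set is analysable. Every d-minimal theory is d\*-minimal.

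A function $F:\mathbb M\to\mathbb M$ is **affine at $p$** if
$$F(p+u+v)-F(p+u)-F(p+v)+F(p)=0$$
for all sufficiently small $u,v$. Call $T$ **linear** if every definable $F$ is affine outside a thin set. Expansions of fields are not linear.

A **slope** is the germ at $0$ of a definable function that is additive near $0$. Call $T$ **exceptional** if it is linear and a single definable family of functions represents all slopes in $\mathbb M$.

A closed tuple has **codimensions** $k_1,\dots,k_n\in\{1,2,\dots,\infty\}$, defined in §3.

**Theorem A.** *Closed dense tuples exist if and only if $T$ is additive. In that case:*

1. *Two closed dense tuples are elementarily equivalent if and only if they have the same codimensions.*
2. *Closed dense tuples preserve the open core and are definably complete.*
3. *If $T$ is not linear, all codimensions are infinite.*

**Theorem B.** *If $T$ is d\*-minimal, then it is additive and all dense tuples are closed. If $T$ is additive but not d\*-minimal, then some dense tuple is not closed, and $T^{nd}$ is incomplete.*

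*Consequently, the conclusions of Fornasiero's theorem hold for a nonlinear additive theory if and only if it is d\*-minimal.*

**Theorem C.** *Let $T$ be d-minimal, with no field assumed. Then $T^{nd}$ is consistent, and its models preserve the open core and are definably complete. Moreover:*

1. *If $T$ is not exceptional, then $T^{nd}$ is complete.*
2. *If $T$ is exceptional, the codimensions give a bijection between the completions of $T^{nd}$ and $\{1,2,\dots,\infty\}^n$.*
3. *Locally o-minimal theories are not exceptional.*

**Theorem D.** *For $S\subseteq\mathbb N_{\ge1}$ put $x_S=\sum_{k\in S}2^{-k!}$.*

1. *Let $E=\{x_S:S=\emptyset\text{ or }|S|\le\min S\}$. Then $(\mathbb R,<,+,\cdot,E)$ is d\*-minimal but not d-minimal.*
2. *Let $K=\{x_S:S\subseteq\mathbb N_{\ge1}\}$. Then $(\mathbb R,<,+,\cdot,K)$ is additive but not d\*-minimal.*
3. *Let $\Gamma=\{(2^{-j},x,jx):j\in\mathbb N_{\ge1},\ |x|\le2^{-j}\}$. Then $(\mathbb R,<,+,\Gamma)$ is d-minimal and exceptional.*

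For fields, Theorem A is essentially contained in [F2, F3]; its new content is the group case. Theorem B is new already for expansions of the real field, and by D(1) it strictly extends [F1, Theorem 1.2]. Theorem C contains both that theorem and van den Dries's completeness theorem. By D(3), the expected common generalisation, completeness for all d-minimal groups, is false.

We make no claim about completeness of $T^{nd}$ for non-additive $T$.

## 2. Thin sets and generic points

Models of $T$ are divisible, their intervals are definably connected, and continuous definable functions have the intermediate value property [M]. A definable chain of nonempty closed bounded subsets of the line has nonempty intersection, because the supremum of their minima belongs to all of them.

We first need a Baire theorem for groups. For fields, see [H].

**Lemma 2.1.** *If $T$ is noiseless, the union of a definable chain $(X_t)$ of thin sets is thin.*

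*Proof.* Suppose the union contains a closed bounded interval $I$. Replace $X_t$ by $\overline{X_t}\cap I$. For $x\in I$ put
$$W(x)=\bigcap\{X_t:x\in X_t\}.$$
These sets are closed and thin. If $y\in W(x)$ then $W(y)\subseteq W(x)$. For any $x,y$, either $x\in W(y)$ or $y\in W(x)$.

The points $x$ that are isolated from the left in $W(x)$ are dense in $I$. Indeed, in a given subinterval choose $p<q$ with $p\notin W(q)$. Let $w$ be the minimum of the nonempty set
$$C=[p,q]\cap\bigcap_{y\in[p,q]}W(y).$$
Then $w>p$ and $W(w)\cap[p,q]=C$, so $W(w)$ misses $[p,w)$.

The same holds on the right. By noiselessness, there is an open interval $J\subseteq I$ on which every $x$ is isolated in $W(x)$. Let $\rho(x)>0$ be the distance from $x$ to $W(x)\setminus\{x\}$, truncated at the length of $I$. For distinct $x,y\in J$,
$$|x-y|\ge\min(\rho(x),\rho(y)).$$

Write $x\lhd y$ if $\rho(x)>\rho(y)$, or if $\rho(x)=\rho(y)$ and $x<y$. Every nonempty definable $Y\subseteq J$ has a $\lhd$-least element. To see this, note that the sets $\{x\in Y:\rho(x)\ge\rho(y)\}$, for $y\in Y$, form a chain of nonempty closed bounded sets, and take the minimum of their intersection.

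Call $x$ *red* if there are $u<x<v$ in $J$ such that $x$ is $\lhd$-least in $(u,v)$ and $u\lhd v\lhd x$. Define *blue* in the same way with $v\lhd u\lhd x$. Since $x$ determines $u$ and $v$, no point has both colours.

Given $(p,q)\subseteq J$, let $u$ be $\lhd$-least in $(p,q)$, then $v$ be $\lhd$-least in $(u,q)$, and then $x$ be $\lhd$-least in $(u,v)$. This $x$ is red. So the red points are dense in $J$, and symmetrically so are the blue points. This contradicts noiselessness. ∎

**Lemma 2.2.** *If $T$ is noiseless, $D\subseteq\mathbb M$ is definable and discrete, and $(Y_d)$ is a definable family of thin sets, then $\bigcup_{d\in D}Y_d$ is thin. Hence d\*-minimal theories are additive.*

*Proof.* Put
$$D_{r,s}=\{d\in D:|d|\le r,\ D\cap(d-s,d+s)=\{d\}\}.$$
Every nonempty definable subset of $D_{r,s}$ has a minimum and a maximum. If the union over $D_{r,s}$ were not thin, there would be a least $d$ for which the union over the indices $\le d$ is not thin. That union would be a union of two thin sets, which is impossible. Now apply Lemma 2.1 in $s$ and then in $r$.

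The last assertion follows by induction on the level of the index set. ∎

For the rest of this section $T$ is additive. Let $\operatorname{cl}(C)$ be the union of the thin $C$-definable subsets of $\mathbb M$. This is Fornasiero's Z-closure.

**Lemma 2.3.** *The operator $\operatorname{cl}$ is a pregeometry.*

*Proof.* Finite character is clear, and transitivity follows from additivity.

For exchange, suppose $b\in\operatorname{cl}(Ca)$ and $a\notin\operatorname{cl}(Cb)$. Choose a $C$-definable $X\subseteq\mathbb M^2$ containing $(a,b)$, with all vertical fibres $X_x$ thin. Then $b$ lies in the $C$-definable set $Y$ of those $y$ whose horizontal fibre has interior. It suffices to show that $Y$ is thin.

For $\varepsilon>0$ put
$$Y_{\varepsilon,t}=\{y:\exists x\ (|x|\le t\text{ and }(x-\varepsilon,x+\varepsilon)\times\{y\}\subseteq X)\}.$$
If $Y$ is not thin, then by Lemma 2.1, applied twice, some $Y_{\varepsilon,t}$ is not thin. For this $\varepsilon$, let $s$ be the infimum of such $t$. Then
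$$Y_{\varepsilon,s+\varepsilon/2}\subseteq Y_{\varepsilon,s-\varepsilon/2}\cup X_s\cup X_{-s}.$$
The right side is thin and the left side is not, a contradiction. ∎

Rank and independence will refer to $\operatorname{cl}$. By saturation, $\operatorname{cl}(C)$ contains no interval when $C$ is small. So every point has arbitrarily small **generic boxes** around it, meaning open boxes whose tuple of endpoints is independent over all previously chosen data. Naming these endpoints changes no rank among those data.

**Lemma 2.4.** *Let $a$ be a tuple independent over a small set $C$, and let $f,g$ be $C$-definable maps.*

1. *Every $C$-definable set containing $a$ is a neighbourhood of $a$.*
2. *The map $f$ is continuous at $a$.*
3. *If $f(a)$ is independent over $C$, then $f$ maps neighbourhoods of $a$ onto neighbourhoods of $f(a)$.*
4. *If $f(a)$ is independent over $C$ and $g(a)\in\operatorname{cl}(Cf(a))$, then $f(x)=f(x')$ implies $g(x)=g(x')$ for all $x,x'$ near $a$.*

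*Proof.* (1) Write $a=(a',a'')$ with $a''$ a single element. The fibre of the set over $a'$ contains a generic interval $I$ around $a''$. Apply induction to the set of points whose fibre contains $I$.

(2) Apply (1) to the preimage of a generic box around $f(a)$.

(3) Apply (1) to the image of a generic box around $a$.

(4) We first show that a unary $C$-definable function $h$ with $h(e)\notin\operatorname{cl}(C)$ is injective near $e$.

By (2), $h$ is continuous outside a thin set. If it is continuous and nonconstant on $[p,q]$, its image contains an interval $I$. By additivity, the set $\{\min(h^{-1}(t)\cap[p,q]):t\in I\}$ is not thin, and $h$ is injective on it. Thus $h$ is locally constant or locally injective outside a thin $C$-definable set, and in particular at $e$. If it were constant near $e$, then $h(e)=h(e')$ for some $e'\notin\operatorname{cl}(Ce)$, contradicting exchange.

Now put $z=f(a)$. Suppose $a$ is interdefinable over $C$ with an independent tuple $b=(z_1,\dots,z_{j-1},a')$. Since $z_j\notin\operatorname{cl}(Cz_1\dots z_{j-1})$, some entry $e$ of $a'$ satisfies $z_j\notin\operatorname{cl}(C,b\setminus e)$. By the unary case, after naming a generic interval around $e$ we may replace $e$ by $z_j$ in $b$.

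Repeating this, we may assume that $a$ is interdefinable over $C$ with an independent tuple $(z,a')$. Write $g(a)=h(z,a')$ with $h$ definable over $C$. The tuple $a'$ is independent over $C,z,g(a)$, so $h(z,\cdot)$ is constant near $a'$ by (1). Choose $a''$ in that neighbourhood, independent over $Ca$. The identity $g(x)=h(f(x),a'')$ holds at $a$, hence near $a$ by (1). ∎

## 3. Closed tuples

Suppose a closed dense tuple exists. Additivity is a first-order scheme, so a counterexample $X,(Y_x)$ could be chosen over $A_0$. Applying closedness twice, $A_0$ would contain $\bigcup_{x\in X}Y_x$ as computed in $A_n$, and hence an interval. A proper dense subgroup contains no interval. So $T$ is additive.

Assume from now until the end of §4 that $T$ is additive. If $A$ is a dense subset of a model $B$ and $\operatorname{cl}(A)\cap B=A$, then $A\preceq B$ by the Tarski–Vaught test. Indeed, a nonempty $A$-definable subset of $B$ either has interior or is contained in $A$.

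**Lemma 3.1.** *There are closed dense tuples with any prescribed ranks $\operatorname{rk}(A_i/A_{i-1})\in\{1,2,\dots,\aleph_0\}$.*

*Proof.* Start with a small model $B_0$ containing an infinite independent set $G$. Given $B_j$, choose a small set $H_j$, independent over $B_j$, that meets every interval with endpoints in $B_j$. Then choose a small model $B_{j+1}\supseteq B_j\cup H_j$.

Put $B=\bigcup B_j$ and $H=\bigcup H_j$. Then $H$ is dense in $B$, and $G\cup H$ is independent. Take disjoint $G_1,\dots,G_n\subseteq G$ of the prescribed sizes, and let $A_i=B\cap\operatorname{cl}(HG_1\dots G_i)$. ∎

The condition that $k$ elements of $A_i$ are independent over $A_{i-1}$ is a partial type without parameters in the language of tuples. Define the **codimension** $k_i$ as the supremum of the $k$ for which this type is consistent with the theory of the tuple. It depends only on that theory. In an $\omega$-saturated tuple it equals $\operatorname{rk}(A_i/A_{i-1})$, with infinite ranks written $\infty$.

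### Proof of Theorem A(1)

We adapt the back-and-forth of [vdD, F2]. Take two $\omega$-saturated closed tuples $(A_i)$ and $(A'_i)$ with the same codimensions.

A *frame* is a finite tuple $c=(c^0,\dots,c^n)$ in which $c^i$ comes from $A_i$ and is independent over $A_{i-1}$, where $A_{-1}=\emptyset$. A frame is independent, and $(c^{i+1},\dots,c^n)$ is independent over $A_i$. By exchange and closedness,
$$A_i\cap\operatorname{cl}(c)=A_n\cap\operatorname{cl}(c^0\dots c^i).\tag{1}$$

Every finite subset of $A_i$ lies in the closure of some frame extending $c$. To see this, extend $c^i$ so that it spans the subset over $A_{i-1}$. Then treat the finitely many parameters needed from $A_{i-1}$ by induction on $i$.

Let $\mathcal I$ consist of the $L$-elementary maps $cd\mapsto c'd'$, where $c,c'$ are frames with blocks of matching lengths and $d$ is a finite tuple from $A_n\cap\operatorname{cl}(c)$. It contains the empty map. By (1), its members preserve all atomic formulas of the language of tuples.

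Elements of $A_n\cap\operatorname{cl}(c)$ can be added to such a map by saturation. So it remains to extend the map when one element $e$ is added to the block $c^i$.

Since $e\notin\operatorname{cl}(cd)$, every formula of the image $p'$ of $\operatorname{tp}_L(e/cd)$ defines a set with interior. If $i\ge1$, equality of codimensions gives $b\in A'_i\setminus\operatorname{cl}(A'_{i-1}c'^i)$. If $i=0$, take $b=0$. The coset $b+A'_0$ is dense, so by saturation it contains a realisation $e'$ of $p'$. Adding $e'$ to $c'^i$ gives a frame.

Thus $\mathcal I$ is a back-and-forth system. ∎

### Proof of Theorem A(2)

The argument follows an idea of [BH]. The assertion that a given set is defined by some instance of a given $L$-formula descends from elementary extensions. So we may assume the tuple is $\omega$-saturated.

Let $U\subseteq A_n^m$ be open and definable over a tuple $cd$ as above. Suppose $x\in U$, and that $x'$ has the same $L$-type as $x$ over $cd$.

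By density and saturation, there is a box around $x$, contained in $U$, whose endpoint tuple $e\in A_0^{2m}$ is independent over $cdx$. Transport $\operatorname{tp}_L(e/cdx)$ to $cdx'$. By Lemma 2.4(1), all formulas of the resulting type define sets with interior. Hence it is realised by some $e'\in A_0^{2m}$.

The map $ced\mapsto ce'd$ belongs to the system $\mathcal I$ from the tuple to itself. So the box with endpoints $e'$ is contained in $U$. It contains $x'$, whence $x'\in U$.

Thus membership in $U$ depends only on the $L$-type over $cd$. By compactness, $U$ is $L$-definable.

Finally, let $X$ be a nonempty definable subset of the line that is bounded above. The open set $\{y:\exists x\in X\ (y<x)\}$ is $L$-definable. Its supremum is the supremum of $X$. ∎

## 4. Finite codimension forces linearity

**Lemma 4.1.** *Suppose some closed dense tuple has a finite codimension. Then there is a $\emptyset$-definable family of thin sets $Z(w,t)$ with the following property.*

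> **(U)** *If $g:\mathbb M\to\mathbb M$ is definable over a finite tuple $b$ and $y\notin\operatorname{cl}(b)$, then there is $w$ such that $g(t)\in Z(w,t)$ for all $t$ near $y$.*

*Proof.* Take the tuple $\omega$-saturated. Let $c_1,\dots,c_k$ be a basis of $B=A_i$ over $A=A_{i-1}$. By saturation, one $\emptyset$-definable family $Z_0$ of thin sets satisfies
$$B\subseteq\bigcup_{a\in A^l}Z_0(a,c_1,\dots,c_k).$$
Put $Z(w,t)=Z_0(a,z,t+s)$, where $w=(a,z,s)$ and $|z|=k-1$.

The conclusion of (U) depends only on $\operatorname{tp}_L(by)$. By saturation and density, we may therefore assume that $b$ lies in $A$ and that $y=c_k-s$ with $s\in A$. Then $g(y)\in Z(w,y)$ for some $w=(a,c_1,\dots,c_{k-1},s)$ with $a\in A^l$. Since $y\notin\operatorname{cl}(bw)$, the same relation holds near $y$. ∎

The next proposition completes the proof of Theorem A. Property (U) bounds the number of values of a germ that can vary independently. We show that a nonaffine function allows arbitrarily many. Its second difference plays the role that the commutator plays in the interpolation argument of [MR].

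**Proposition 4.2.** *Property (U) implies that $T$ is linear.*

*Proof.* Suppose a definable $F$ is affine at no point of a bounded open interval $J$. Let $E$ be a finite set over which $F$ and $J$ are defined, and put $r=|w|$.

Take a small $\omega$-saturated model $N\supseteq E$ and $c\in N\setminus\operatorname{cl}(E)$. Choose $c_0,\dots,c_r$ independent over $N$, with each $|c_i-c|$ smaller than every positive element of $N$. Put $C=E\cup\{c,c_0,\dots,c_r\}$.

**Tests.** A *test* is a pair $\tau=(f,a)$, where $f(x,y)$ is an $E$-definable function and $a$ is a tuple from $N$ independent over $Ec$. Then $a$ is also independent over $C$, and $c\notin\operatorname{cl}(Ea)$. For $I\subseteq\{0,\dots,r\}$ put
$$\Phi^\tau_I(x)=(f(x,c_i))_{i\in I}.$$

Call $I$ *free* if, for every finite $S\subseteq N$, there is a test with $a$ independent over $EcS$ and $\Phi_I^\tau(a)$ independent over $C$. Singletons are free, using $f(x,y)=x$.

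The full set $\{0,\dots,r\}$ is not free. Indeed, for any test, (U) and elementarity give a tuple $w$ from $N$ with $f(a,c_i)\in Z(w,c_i)$ for all $i$. These $r+1$ values therefore have rank at most $r$ over $C$.

Choose a minimal non-free set and renumber it as $I=\{0,\dots,m\}$, where $m\ge1$. Fix a finite $S$ witnessing that $I$ is not free. From now on all tests have parameter tuples independent over $EcS$. So $\Phi_I^\tau(a)$ is never independent over $C$.

**Variations.** Take a small model $N'\supseteq N\cup C$. Let $\mu$ be the group of elements of $\mathbb M$ whose absolute value is smaller than every positive element of $N'$. It is a neighbourhood of $0$. Define
$$V(\tau)=\{\Phi^\tau_I(a+u)-\Phi^\tau_I(a):u\in\mu^{|a|}\}.$$
By Lemma 2.4(2), $V(\tau)\subseteq\mu^I$. By Lemma 2.4(3) and saturation, if $I'\subseteq I$ and $\Phi^\tau_{I'}(a)$ is independent over $C$, then $V(\tau)$ projects onto $\mu^{I'}$.

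**Claim.** *If a vector in the group generated by $V(\tau)$ vanishes in coordinates $1,\dots,m$, then it vanishes in coordinate $0$.*

The set $I'=\{1,\dots,m\}$ is free. Choose a test $\sigma=(g,b)$ witnessing this, with $b$ independent over $EcSa$. Let $\sigma\pm\tau$ be the tests given by $g(x',y)\pm f(x,y)$ and the parameter tuple $(b,a)$. Then
$$V(\sigma\pm\tau)=V(\sigma)\pm V(\tau)\supseteq V(\sigma).$$

The tuple $\Phi^\sigma_{I'}(b)$ is independent over $Ca$. Hence the values of $\sigma\pm\tau$ indexed by $I'$ are independent over $C$. The value indexed by $0$ must lie in their closure over $C$. By Lemma 2.4(4), the projection $V(\sigma\pm\tau)\to\mu^{I'}$ is injective.

But the subset $V(\sigma)$ already projects onto $\mu^{I'}$. Therefore $V(\sigma)\pm V(\tau)=V(\sigma)$. Since $0\in V(\sigma)$, the group generated by $V(\tau)$ lies in $V(\sigma)$, where the projection is injective. This proves the claim.

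Write $\Delta_uF(p)=F(p+u)-F(p)$.

**Case $m=1$.** Use the test $x'+F(x+y)$, with parameters $(a,a')$ such that $a+c\in J$. Put $p_i=a+c_i\in J$.

For $u\in\mu$, vary $a$ by $u$ and vary $a'$ by $-\Delta_uF(p_1)\in\mu$. The claim gives
$$\Delta_uF(p_0)=\Delta_uF(p_1).$$
Choose a positive $\varepsilon\in\mu\setminus\operatorname{cl}(N')$. The pair $(p_0,p_1)$ is independent over $E\varepsilon$. By Lemma 2.4(1), for all sufficiently small $v$ and all $|u|<\varepsilon$,
$$\Delta_uF(p_0+v)=\Delta_uF(p_1)=\Delta_uF(p_0).$$
So $F$ is affine at $p_0$, a contradiction.

**Case $m\ge2$.** The sets $\{0,1\}$ and $\{0,2,\dots,m\}$ are free. Choose witnessing tests $\sigma_1=(f_1,a_1)$ and $\sigma_2=(f_2,a_2)$, with $(a_1,a_2)$ independent over $EcS$. Choose $a\in N\setminus\operatorname{cl}(EcSa_1a_2)$ such that $a+f_1(a_1,c)+f_2(a_2,c)\in J$. By continuity at $c$,
$$p_i:=a+f_1(a_1,c_i)+f_2(a_2,c_i)\in J.$$
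Let $\tau$ be the test $F(x+f_1(x_1,y)+f_2(x_2,y))$ with parameters $(a,a_1,a_2)$.

Given $u_0,v_0\in\mu$, extend them to vectors $u\in V(\sigma_1)$ and $v\in V(\sigma_2)$ with $u_1=0$ and $v_2=\dots=v_m=0$. The three vectors
$$(\Delta_{u_i+v_i}F(p_i))_i,\qquad(\Delta_{u_i}F(p_i))_i,\qquad(\Delta_{v_i}F(p_i))_i$$
belong to $V(\tau)$. The first minus the other two vanishes in coordinates $1,\dots,m$. By the claim it vanishes in coordinate $0$. As $u_0,v_0\in\mu$ were arbitrary, $F$ is affine at $p_0$, again a contradiction. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *If $\varphi(\mathbb M,a)$ has level $\le k$, there is $\theta\in\operatorname{tp}(a)$ such that $\varphi(\mathbb M,a')$ has level $\le k$ whenever $\theta(a')$ holds. If $k>0$, the witnessing data $D,(X_d)$ can be chosen over any model containing $a$.*

*Proof.* The case $k=0$ is clear. For $k>0$, let $D_b,(X_{d,b})$ be witnesses with parameters $b$. By induction and compactness, there is a formula $\theta'(d,b)$, true for all $d\in D_b$, every instance of which guarantees that the corresponding set has level $\le k-1$. Let $\theta(a')$ say:

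> for some $b'$, the set $D_{b'}$ is discrete, $\theta'(d,b')$ holds for all $d\in D_{b'}$, and $\varphi(\mathbb M,a')\subseteq\bigcup_{d\in D_{b'}}X_{d,b'}$.

Both assertions follow. ∎

### Sufficiency

Suppose $T$ is d\*-minimal. It is additive by Lemma 2.2.

Let $A\prec B$ be dense. A $B$-point of an $A$-definable discrete set is isolated by an interval with endpoints in $A$, so it lies in $A$. By Lemma 5.1 and induction on level, every $B$-point of an analysable $A$-definable set lies in $A$. Thus all dense tuples are closed.

### Necessity

Suppose $T$ is additive and $X$ is thin but not analysable. Write $\operatorname{an}(C)$ for the union of the analysable $C$-definable sets. Let $C_0$ be a finite set that defines $X$ and contains some $e>0$. Finite unions and definable subsets of analysable sets are analysable. So compactness gives $b\in X\setminus\operatorname{an}(C_0)$.

**Claim.** *Let $C\supseteq C_0$ be small, with $b\notin\operatorname{an}(C)$. Let $Y\subseteq\mathbb M$ be either a nonempty $C$-definable set or an arbitrary open interval. Then some $y\in Y$ satisfies $b\notin\operatorname{an}(Cy)$.*

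Suppose not. Lemma 5.1 and compactness give a $C$-definable family $(Z_y)_{y\in\mathbb M}$ of sets of bounded level, with $b\in Z_y$ for all $y\in Y$.

If $Y$ is $C$-definable, then $\bigcap_{y\in Y}Z_y$ shows that $b\in\operatorname{an}(C)$, a contradiction.

Now let $Y$ be an interval. Put $Z^x=\{y:x\in Z_y\}$, and let $P$ be the topological closure of
$$\{0\}\cup\bigcup_{x\in X}\operatorname{bd}(Z^x).$$
By noiselessness and additivity, $P$ is thin. It is also $C$-definable. In each complementary interval of $P$ choose the midpoint, or the point at distance $e$ from its endpoint if it is unbounded. The chosen points form a discrete $C$-definable set $D$.

Some complementary interval meets $Y$, and hence meets $Z^b$. Since $b\in X$, this interval contains no boundary point of $Z^b$, so it lies inside $Z^b$. Thus $b\in\bigcup_{d\in D}Z_d\subseteq\operatorname{an}(C)$, a contradiction. This proves the claim.

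Using the claim transfinitely, build increasing sequences of small sets $C_j$ and small models $B_j\supseteq C_j\cup\{b\}$, with $b\notin\operatorname{an}(C_j)$. Arrange that $C_{j+1}$ meets every nonempty $C_j$-definable subset of $\mathbb M$ and every interval with endpoints in $B_j$. Then $A=\bigcup C_j$ is a dense elementary substructure of $B=\bigcup B_j$. Since $b\in X\setminus A$, this pair is not closed.

For $n>1$, take a dense tuple $A'_0\prec\dots\prec A'_{n-1}$ from Lemma 3.1. By the Keisler–Shelah theorem, $A$ and $A'_{n-1}$ have isomorphic ultrapowers by a common ultrafilter. Glue the corresponding ultrapowers of the tuple and of the pair. The result is a model of $T^{nd}$ that is not closed.

Closed models also exist, so $T^{nd}$ is incomplete. The last assertion of Theorem B now follows from Theorem A. ∎

## 6. Proof of Theorem C

Let $T$ be d-minimal. By Theorems A and B, $T^{nd}$ is consistent, its models preserve the open core and are definably complete, and its completions are determined by their codimensions.

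A union of $N$ discrete sets has empty $N$-th Cantor–Bendixson derivative. By compactness, one $N$ works throughout any definable family of thin sets; see [F1, §5.1]. We write $X^{(j)}$ for the $j$-th derivative.

**(1)** Suppose a finite codimension occurs. We show that $T$ is exceptional. By §4, (U) holds and $T$ is linear.

Let $\lambda$ be definable over $b$ and additive on an interval around $0$. By (U), there is $w$ with $\lambda(t)\in Z(w,t)$ on some subinterval. Choose $y\notin\operatorname{cl}(bw)$ in that subinterval.

Let $N$ be the bound for the family $Z$. For some $j<N$, the point $\lambda(y)$ is isolated in $Z(w,y)^{(j)}$ by a generic interval $(u,v)$. Define $h_j(w,u,v,t)$ to be the unique point of $Z(w,t)^{(j)}\cap(u,v)$ if there is exactly one, and $0$ otherwise.

By Lemma 2.4(1), $h_j(w,u,v,\cdot)=\lambda$ near $y$. So for small $s$,
$$\lambda(s)=h_j(w,u,v,y+s)-h_j(w,u,v,y).$$
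These finitely many families can be merged into one, and they represent all slopes. Hence $T$ is exceptional.

**(2)** Let $T$ be exceptional. Absorbing parameters into $w$, we may assume that the family $(\lambda_w)$ representing the slopes is $\emptyset$-definable.

Let $A\prec B$ be a dense pair of rank one, with basis $c$. Each $x\in B$ is isolated in a derivative of some thin $Ac$-definable set. By density of $A$, it follows that $x=g(c)$ for an $A$-definable function $g$.

Since $c\notin\operatorname{cl}(A)$, the function $g$ is affine at $c$. Hence $u\mapsto g(c+u)-g(c)$ represents a slope. So there are an interval $J\ni c$ with endpoints in $A$, a point $p\in J\cap A$, and a tuple $w$ such that
$$g(y)=g(p)+\lambda_w(y-p)\qquad\text{for all }y\in J.$$
By elementarity, $w$ can be chosen in $A$. Thus
$$B=\{a+\lambda_w(c-p):a,p,w\text{ from }A\}.$$

If instead $B$ has basis $c_1,\dots,c_k$ over $A$, apply this successively to the models $B\cap\operatorname{cl}(Ac_1\dots c_j)$. We obtain $B=h(A^l,c_1,\dots,c_k)$ for a single $\emptyset$-definable function $h$. This identity persists in elementary extensions of the pair, so the codimension is exactly $k$.

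Infinite rank gives infinite codimension. By Lemma 3.1, every sequence of codimensions therefore occurs.

**(3)** Local o-minimality means that thin sets have no accumulation points. Suppose $T$ is also exceptional, with family $(\lambda_w)$.

Call a definable $\lambda$ *$t$-additive* if $\lambda(u+v)=\lambda(u)+\lambda(v)$ whenever $u,v,u+v\in[-t,t]$. By Lemma 2.4(2), such a map is continuous on $[-t,t]$. Suppose $\lambda(s)=0$ with $0<s\le t$. Its zero set in $[0,s]$ is closed and stable under midpoints, so it is all of $[0,s]$. By doubling, the largest such $s$ is $t$. Thus a $t$-additive map is determined on $[-t,t]$ by its value at any nonzero point.

We claim that $S_t=\{\lambda_w(t):\lambda_w\text{ is }t\text{-additive}\}$ is thin. Otherwise, for $s$ near an interior point $s_0$, let $\lambda^s$ be the $t$-additive map with $\lambda^s(t)=s$. Uniqueness gives $\lambda^{s+2u}-2\lambda^{s+u}+\lambda^s=0$. So $F(s)=\lambda^s(s-s_0)$ satisfies
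$$F(s+2u)-2F(s+u)+F(s)=2(\lambda^{s+u}-\lambda^s)(u)\ne0$$
for small $u\ne0$. This contradicts linearity.

Fix $e>0$. Define the radius of a slope as the supremum of the $t\le e$ for which some $t$-additive $\lambda_w$ represents it. The radii greater than $t$ form a definable image of a subset of $S_t$, and hence a thin set. By Lemma 2.1, the set of all radii is thin, so it is bounded away from $0$.

Thus, for some $t>0$, every slope has a $t$-additive representative in the family. Then $S_t$ contains $t$ and is closed under halving. It has no least positive element, so it has an accumulation point, a contradiction. ∎

## 7. Proof of Theorem D

We use a version of the method of Friedman and Miller [FM].

A *system* assigns to each $m$ a collection of nonempty sets of functions $\mathbb R^m\to\mathbb R$, called *families*. We require that every affine function with rational coefficients forms a singleton family. We also require that families are closed under finite unions and under the composition
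$$F(G_1,\dots,G_k)=\{f(g_1,\dots,g_k):f\in F,\ g_i\in G_i\}.$$

Put $F(y)=\{f(y):f\in F\}$. Write $y\sim_F y'$ if $f(y)$ and $f(y')$ have the same sign for every $f\in F$. Call a subset of $\mathbb R^m$ *controlled* if it is a union of $\sim_F$-classes for some family $F$.

**Lemma 7.1.** *Suppose a system satisfies:*

- **(R)** *For each family $F$ in $m+1$ variables there is a family $S$ such that, for all $y$ and all $f\in F$, the sign of $f(y,\cdot)$ is locally constant at every point outside $S(y)$.*
- **(C)** *For each family $S$ there is a family $S'$ with $\overline{S(y)}\subseteq S'(y)$ for all $y$.*

*Then every set definable without parameters from $<$, $+$ and controlled sets is controlled. For each controlled $X\subseteq\mathbb R^{m+1}$ there is a family $S'$ such that $X_y\subseteq S'(y)$ whenever $X_y$ has empty interior.*

*Proof.* The controlled sets include $<$ and the graph of $+$. They are closed under Boolean operations and substitution of variables. It remains to treat projections and fibres.

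Let $X$ be controlled by $F$, and take $S,S'$ from (R) and (C). Let $U$ be the family of all functions $s$, $s\pm1$ and $(s+s')/2$, for $s,s'\in S'$. Then $U(y)$ contains $\overline{S(y)}$ and meets each of its complementary intervals. On each such interval the signs of all $f(y,\cdot)$ are constant. This proves the assertion about fibres.

It also shows that a nonempty $X_y$ contains $u(y)$ for some $u\in U$. Hence the projection of $X$ is controlled by the family $\{y\mapsto f(y,u(y)):f\in F,\ u\in U\}$. ∎

### The two fields

Let $P$ be $E$ or $K$. Both are compact, and $S\mapsto x_S$ is a homeomorphism from Cantor space onto $K$. Expansions by sparse Cantor sets were studied in [FKMS].

Take as families the finite unions of sets $\{f(e,\cdot):e\in P^l\}$, with $f$ semialgebraic. These form a system in which $P$ and all semialgebraic sets are controlled. Condition (R) follows from semialgebraic cell decomposition.

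To prove (C), let $z\in\overline{f(P^l,y)}$. In an ultrapower, $z$ is the standard part of $f(e^*,y)$ for some $e^*\in(P^*)^l$. Let $e\in P^l$ be the standard part of $e^*$. Then
$$e^*-e=\sum_k2^{-k!}u_k,$$
where the sum is internal, $u_k\in\{-1,0,1\}^l$, and $u_k=0$ for all standard $k$.

Let $k_1<\dots<k_r$ be the indices at which $u_k$ is outside the span of its predecessors. Thus $r\le l$. Express each $u_k$ in terms of the $u_{k_i}$ with $k_i\le k$. The coefficients come from a finite set of rationals, so
$$e^*=e+\sum_{i=1}^r t_iu_{k_i},\qquad t_i=2^{-k_i!}(1+\text{infinitesimal}).$$
In particular, $t_1$ is a positive infinitesimal, and $0<t_{i+1}<t_i^N$ for every standard $N$.

A real semialgebraic condition holds at such a tuple $t$ exactly when it holds at $(s_1,\dots,s_r)$ under the iterated quantifier

> "for all sufficiently small $s_1>0$, for all sufficiently small $s_2>0$, …, for all sufficiently small $s_r>0$".

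It suffices to check this for signs of polynomials, where the same monomial dominates in both cases.

Therefore $z$ is the unique real number such that, for each $\delta>0$, the condition
$$\Bigl|f\Bigl(e+\sum_i s_iu_{k_i},\,y\Bigr)-z\Bigr|<\delta$$
holds under this quantifier. This expresses $z$ as a semialgebraic function of $(e,y)$, extended by $0$ where undefined. The function depends only on $f$ and the list $(u_{k_1},\dots,u_{k_r})$. There are finitely many such lists, so (C) holds.

By Lemma 7.1, the thin fibres of any definable family are uniformly contained in finite unions of sets $g(P^l,y)$, with $g$ semialgebraic. This statement transfers to $\mathbb M$.

For every $k$, the set $K^l$ is covered by $2^{kl}$ cubes of side $2\cdot2^{-(k+1)!}$. So it has Hausdorff dimension zero. By $C^1$ cell decomposition, a semialgebraic function is Lipschitz on each member of a countable cover of its domain. Hence all the sets $g(P^l,y)$ are null. Since families are closed under composition, both theories are additive.

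For D(1), note that if $S$ is finite and nonempty, then $x_S$ is isolated from the left in $K$. So every nonzero point of $E$ is the right endpoint of a bounded complementary interval of $E$. Using midpoints, $E$ is a definable image of a discrete set, and this remains true in $\mathbb M$. Therefore $g(E^l,y)$ has level $\le l$, and the theory is d\*-minimal. It is not d-minimal, because $x_{\{k\}}\in E^{(k-1)}$ for every $k$.

For D(2), Lemma 5.1 and induction show that an analysable set defined over $\mathbb R$ has only countably many real points. So the thin set $K$ is not analysable.

### The exceptional group

For a rational $q=a/b$ in lowest terms, put $\|q\|=\max(|a|,|b|)$. Let
$$\kappa_j(x)=\max(-2^{-j},\min(x,2^{-j})),\qquad H_k=\{q\kappa_j:j\ge1,\ \|q\|\le j^k\}.$$
Take the smallest system containing all the $H_k$. It has countably many families. The set $\Gamma$ is controlled, since $(d,x,z)\in\Gamma$ exactly when, for some $j$,
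$$d=\kappa_j(1),\qquad x=\kappa_j(x),\qquad z=j\kappa_j(x).$$

**Condition (C).** Since $j^k2^{-j}\to0$, the set $H_k$ is compact in the uniform norm, with $0$ as its only accumulation point. By induction, each family $F$ is parametrised, with continuous evaluation, by a compact metric space of finite Cantor–Bendixson rank. Continuous maps from such spaces to $\mathbb R$ do not increase this rank. So $F(y)$ is compact, with finite rank bounded independently of $y$. In particular (C) holds.

**Condition (R).** Suppose (R) fails for $F$. As there are only countably many families, an ultrapower contains $f\in F^*$ and $y,z$ such that the sign of $f(y,\cdot)$ is not locally constant at $z$, while
$$z\notin V:=\bigcup_S S^*(y).$$
The set $V$ is a $\mathbb Q$-vector space. It contains $1$ and the entries of $y$, and it is closed under the members of every $H_k^*$.

For $x\ne0$ put $\ell(x)=2+\max(0,\log_2(1/|x|))$ and
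$$Q_x=\{q\in\mathbb Q^*:\|q\|\le\ell(x)^k\text{ for some standard }k\}.$$
Put $Q_0=\mathbb Q^*$. We use three facts.

- Each $Q_x$ is a field, and $|x|\le|x'|$ implies $Q_x\supseteq Q_{x'}$.
- If $0\ne q\in Q_x$, then $Q_{qx}=Q_x$. This follows from $|\ell(qx)-\ell(x)|\le\log_2\|q\|$.
- If $x\in V$ and $q\in Q_x$, then $qx\in V$. If $\ell(x)$ is finite, $q$ is standard. Otherwise, use $qx=q\kappa_j(x)$ with $j=\lfloor\log_2(1/|x|)\rfloor$.

Let $\mathcal A$ be the set of functions that agree near $z$ with some
$$h(x)=w+q(x-v),\qquad v,w\in V,\quad q\in Q_{z-v}.$$
If $q\ne0$, then $h(z)\notin V$. Otherwise $q(z-v)\in V$, and the three facts would give $z-v\in V$. So every member of $\mathcal A$ has constant sign near $z$. We reach a contradiction by showing that $f(y,\cdot)\in\mathcal A$.

The set $\mathcal A$ contains the identity and the constants from $V$. It is closed under multiplication by standard rationals. It is closed under sums because two expressions can be given the same centre: if $|z-v'|\le|z-v|$, then $|v'-v|\le2|z-v|$, so
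$$q(x-v)=q(v'-v)+q(x-v'),\qquad q(v'-v)\in V,\quad q\in Q_{z-v'}.$$

It remains to show that $r\kappa_j\circ h\in\mathcal A$ whenever $j\in\mathbb N^*$ and $\|r\|\le j^k$ for a standard $k$. This is clear if $q=0$ or $|h(z)|>2^{-j}$. Otherwise $|h(z)|<2^{-j}$, because $2^{-j}\in V$. The composite then equals $rh$ near $z$, and $r\in Q_{h(z)}$. There are two cases.

- Suppose $|w|\le2|q(z-v)|$. Then $v'=v-w/q\in V$ and $h(x)=q(x-v')$. Since $|z-v'|\le3|z-v|$, we have $q\in Q_{z-v'}$, and so $Q_{h(z)}=Q_{z-v'}$. Hence $rh(x)=rq(x-v')$ is in $\mathcal A$.
- Suppose $|w|>2|q(z-v)|$. Then $|h(z)|\ge|w|/2\ge|q(z-v)|$, so $r\in Q_w\cap Q_{z-v}$. Hence $rh(x)=rw+rq(x-v)$ is in $\mathcal A$.

Induction on the construction of $F$ now gives $f(y,\cdot)\in\mathcal A$. This proves (R).

By Lemma 7.1, the thin fibres of any definable family have uniformly bounded finite Cantor–Bendixson rank. Therefore $(\mathbb R,<,+,\Gamma)$ is d-minimal.

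**A pair of codimension one.** Choose a $\mathbb Q$-hyperplane $A\subset\mathbb R$ containing $\mathbb Q$, and write $\mathbb R=A\oplus\mathbb Qc$. Every function in the system maps tuples from $A$ into $A$. By Lemma 7.1, $\operatorname{cl}(A)\cap\mathbb R=A$. So $A\prec\mathbb R$ is a closed dense pair.

Define
$$Z(x)=\{0\}\cup\{\pm y:\exists d,d',z\ (\Gamma(d,x,z)\wedge\Gamma(d',y,z))\}.$$
Then $Z(x)\subseteq\mathbb Qx$, so all these sets are thin. For each $q\in\mathbb Q$, we have $qx\in Z(x)$ for all sufficiently small $x$. Since $c-p$ can be made arbitrarily small with $p\in A$,
$$\mathbb R=\bigcup_{a,p\in A}\bigl(a+Z(c-p)\bigr).$$
This identity, and the thinness of the sets $Z(x)$, persist in elementary extensions of the pair. So its codimension is $1$. By part (1) of §6, the theory is exceptional. ∎
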